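\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\numberwithin{prop}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\BS}{\mathcal{B}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ic}{I_{\mathrm{core}}}
\newcommand{\Il}{I_{\mathrm{leg}}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\la}{\lambda}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Kac polynomials of comet-shaped quivers]
{A positive formula for the Kac polynomials of comet-shaped quivers}
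\author{Claude}
\date{Autonomous unpublished manuscript}

\footnote[0]{2020 {\it Mathematics Subject Classification.}
Primary 16G20 05A19; Secondary 17B67 82B23 05E10 05A30.}

\begin{abstract}
For every comet-shaped quiver of positive genus, and more generally for every quiver made of
vertices with loops and any number of legs, we express the Kac polynomial as the generating
function of an explicit finite set. The dimension vector is arbitrary and may be divisible.
The set and its statistic are produced from the strings of the fermionic formula by three
elementary rules.
\end{abstract}

\maketitle

\section{Introduction}

The fermionic formula goes back to the work of Kerov, Kirillov and Reshetikhin \cite{KKR} on the
Bethe ansatz. It is a sum over configurations of strings, weighted by a quadratic form built from
a Cartan matrix. For a Cartan matrix of finite type the $X=M$ conjecture \cite{HKOTY} identifies
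it with a generating function of paths in Kirillov--Reshetikhin (KR) crystals. Okado and Sano
\cite{OSa} gave a bijective proof for the simplest KR crystal of type $E_6^{(1)}$. Bijections were
later found for all nonexceptional types \cite{OSS} and for products of the crystals $B^{r,1}$ in
general \cite{Scr}.

The same sum can be written down for an arbitrary graph, and it then computes a different kind of
invariant. Let $A_\alpha(q)$ be the number of isomorphism classes of absolutely indecomposable
representations of dimension $\alpha$ of a quiver over $\F_q$. Kac \cite{Kac} showed that it is a
polynomial in $q$ and conjectured that its coefficients are nonnegative. By a theorem of Hua
\cite{Hua}, these polynomials form the plethystic logarithm of the fermionic formula with
unbounded riggings. See \cite{Moz1} for the relation with the formula of \cite{HKOTY}. The
positivity was proved in \cite{CBV} for indivisible $\alpha$, in \cite{Moz2} for quivers with a
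loop at every vertex by means of Efimov's theorem \cite{Ef}, and in \cite{HLR3} in general. These
proofs exhibit the coefficients as dimensions of vector spaces. They leave open the question that
rigged configurations answer in finite type, namely to find a set and a statistic whose generating
function is the given polynomial. Hua's formula does not answer it, because the logarithm
introduces signs and denominators.

In this paper we answer the question, for all $\alpha$, when the vertices without loops form legs
attached to the rest of the quiver (Theorem \ref{thm:main}). This class contains the comet-shaped
quivers of genus $g\ge1$, whose Kac polynomials are the multiplicities in generic tensor products
of characters of $GL_n(\F_q)$ studied in \cite{HLR1,HLR2}. We first absorb the legs into the
remaining strings, which become decorated by elements of KR crystals of type $A$. The decorated
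strings attract one another, and we let them form bound states until no interaction is left. The
Kac polynomial counts these bound states. The proof uses Hua's formula and counting over finite
fields, and no cohomology. It also shows that positivity survives when $A_\alpha(q)$ is refined by
the partitions at the vertices with loops. For quivers without legs this refinement was studied in
\cite{RV,Moz2}.

Two of our tools have appeared before. The first binding rule in \S\ref{subsec:bind} is the
unlinking of Ekholm, Kucharski and Longhi \cite{EKL}. It was iterated in \cite{JLS} to reduce the
Donaldson--Thomas invariants of symmetric quivers to those of one-vertex quivers, for which see
\cite{Re,DM}. Lemma \ref{lem:sub} is a form of the classical count of subgroups of an abelian
$p$-group \cite{Bu}, which is related to one-dimensional sums in \cite{HKKOTY}. Unlinking alone
gives no positive formula once a vertex has no loop, because the strings at such a vertex repel
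one another (Example \ref{ex:negative}). Our main point is that along legs this repulsion can be
removed completely, while keeping the form of the sum.

We do not settle the question for all quivers. In particular, star-shaped quivers without loops
are not covered. Neither are quivers whose loop-free part has a component of type $D$ or $E$.

\section{Quiver and fermionic formula}

\subsection{Quivers with legs} \label{subsec:quiver}
Let $Q$ be a finite quiver with vertex set $I$. Let $g_a$ be the number of loops at $a$, and for
$a\ne b$ let $e_{ab}$ be the number of arrows joining $a$ and $b$ in either direction. The Cartan
matrix is given by $C_{aa}=2-2g_a$ and $C_{ab}=-e_{ab}$. Set
\[
\Ic=\{a\in I\mid g_a\ge1\},\qquad \Il=\{a\in I\mid g_a=0\}.
\]
Throughout the paper we assume that each connected component of the full subquiver on $\Il$ is a
\emph{leg}. By this we mean a path $r_1-r_2-\cdots-r_s$ with simple edges in which no vertex other
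than $r_1$ is joined to $\Ic$. The vertex $r_1$ may be joined to any number of core vertices, by any
number of arrows. There is no condition on the arrows inside $\Ic$.

The quiver is \emph{comet-shaped of genus $g\ge1$} if the core is one vertex with $g$ loops and each
leg is joined to it by one arrow. Another example is any quiver in which no two vertices without
loops are adjacent.

\subsection{The fermionic formula}
We write $t=q^{-1}$, $(t)_m=(1-t)\cdots(1-t^m)$ and $n_+=\max(n,0)$. For partitions $\la,\mu$ set
$\langle\la,\mu\rangle=\sum_{j,k}\min(\la_j,\mu_k)$. A \emph{configuration} is a family of
partitions $\nu=(\nu^{(a)})_{a\in I}$. Their parts are called strings, and $m^{(a)}_\ell$ denotes
the number of strings of length $\ell$ in $\nu^{(a)}$. The charge of $\nu$ is
\[
c(\nu)=\frac12\sum_{a,b\in I}C_{ab}\langle\nu^{(a)},\nu^{(b)}\rangle .
\]

We keep track of the whole partition at a core vertex, and only of its size at a leg vertex. Let
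$\Gamma$ be the free commutative monoid on symbols $\gamma_{a,\ell}$ ($a\in\Ic$, $\ell\ge1$) and
$\gamma_r$ ($r\in\Il$), and put
\[
\wt(\nu)=\sum_{a\in\Ic,\,\ell\ge1}m^{(a)}_\ell\gamma_{a,\ell}+\sum_{r\in\Il}|\nu^{(r)}|\gamma_r .
\]
Let $\alpha_a$ ($a\in I$) be the standard basis of $\Z^I$. Define the additive map
$\dim:\Gamma\to\Z_{\ge0}^I$ by $\dim\gamma_{a,\ell}=\ell\alpha_a$ and $\dim\gamma_r=\alpha_r$. The
\emph{size} of $\gamma$ is the sum of the entries of $\dim\gamma$. There are finitely many elements
of each size. The fermionic formula we consider is the formal series
\begin{equation} \label{eq:M}
M=\sum_\nu\frac{t^{c(\nu)}}{\prod_{a,\ell}(t)_{m^{(a)}_\ell}}\,x^{\wt(\nu)}
\end{equation}
with coefficients in $\mathbb{Q}(q)$. Since $1/(t)_m$ generates the partitions with at most $m$
parts, $M$ counts rigged configurations whose riggings have no upper bound.

\subsection{Kac polynomials}
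For a series $f=\sum_{\gamma\ne0}f_\gamma(q)x^\gamma$ let
\[
\Exp f=\exp\Bigl(\sum_{k\ge1}\frac1k\sum_\gamma f_\gamma(q^k)x^{k\gamma}\Bigr).
\]
This is a bijection onto the series with constant term $1$, and it takes sums to products. For a
monomial $z=q^hx^\gamma$ with $\gamma\ne0$, Euler's identity reads
\begin{equation} \label{eq:Euler}
\sum_{m\ge0}\frac{z^m}{(t)_m}=\Exp\Bigl(\frac{qz}{q-1}\Bigr).
\end{equation}
Define rational functions $A_\gamma(q)$ by
\begin{equation} \label{eq:refined}
M=\Exp\Bigl(\frac1{q-1}\sum_{\gamma\ne0}A_\gamma(q)x^\gamma\Bigr).
\end{equation}
Hua's formula \cite{Hua}, in the form given in \cite{Moz1,Moz2}, says that the substitution
$x^\gamma\mapsto x^{\dim\gamma}$ turns $M$ into
$\Exp\bigl((q-1)^{-1}\sum_\alpha A_\alpha(q)x^\alpha\bigr)$. This substitution commutes with
$\Exp$. Hence the Kac polynomial is
\begin{equation} \label{eq:Hua}
A_\alpha(q)=\sum_{\dim\gamma=\alpha}A_\gamma(q).
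\end{equation}
If $\alpha$ vanishes on $\Ic$, then $A_\alpha(q)$ is $1$ for a positive root of one of the legs and
$0$ otherwise. We therefore only consider the other $\alpha$.

\begin{example} \label{ex:negative}
One cannot keep track of the partitions at leg vertices as well. Take one vertex without loops and
let $z$ mark the strings of length $1$. The configurations made of such strings contribute
$\sum_mt^{m^2}z^m/(t)_m$. The analogue of $A_\gamma(q)$ for the partition $(1,1)$ is then
\[
(q-1)\,\frac{t^4-t^2}{(t)_2}=-q^{-1}.
\]
See also \cite[Remark 5.4]{Moz2}.
\end{example}

\subsection{Finite modules}
Let $q$ be a prime power and $\Oc=\F_q[[\epsilon]]$. A partition $\la$ defines the module
$V_\la=\bigoplus_j\Oc/\epsilon^{\la_j}$. If $\la$ has $m_\ell$ parts equal to $\ell$, then by
\cite[Chapter II]{Mac}
\begin{equation} \label{eq:hom}
|\Hom(V_\la,V_\mu)|=q^{\langle\la,\mu\rangle},\qquad
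|\Aut(V_\la)|=q^{\langle\la,\la\rangle}\prod_\ell(t)_{m_\ell}.
\end{equation}
For $0\le c\le\ell$ and $0\le c'\le\ell'$ define
\begin{equation} \label{eq:H}
H(\ell,c\,;\ell',c')=\bigl(\min(\ell',c-1)-c'\bigr)_++\bigl(\min(\ell,c')-c\bigr)_+ .
\end{equation}
For equal lengths this becomes
\begin{equation} \label{eq:H equal}
H(\ell,c\,;\ell,c')=|c-c'|-\chi(c>c'),
\end{equation}
where $\chi(\cdot)$ is $1$ or $0$ according as the condition holds or not.

\begin{lemma} \label{lem:sub}
Let $W=\bigoplus_{j=1}^n\Oc/\epsilon^{\ell_j}$, with the $\ell_j\ge0$ in any order. The submodules
of $W$ fall into classes indexed by the sequences $(c_1,\ldots,c_n)$ with $0\le c_j\le\ell_j$. The
members of a class are isomorphic to $\bigoplus_j\Oc/\epsilon^{c_j}$, and their number is
\[
q^{\sum_{j<j'}H(\ell_j,c_j;\,\ell_{j'},c_{j'})}.
\]
\end{lemma}

\begin{proof}
Choose a basis $v_{j,k}$ ($1\le k\le\ell_j$) with $\epsilon v_{j,k}=v_{j,k-1}$ and
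$\epsilon v_{j,1}=0$. Order it first by $k$ and then by $j$. The leading term of a vector is the
largest basis vector occurring in it. If $f$ has leading term $v_{j,k}$ with $k\ge2$, then
$\epsilon f$ has leading term $v_{j,k-1}$. So the leading terms of the elements of a submodule $U$
form a set $L=\{v_{j,k}\mid k\le c_j\}$. This defines the class of $U$.

For each $j$ with $c_j>0$ there is a unique $f_j\in U$ which is the sum of $v_{j,c_j}$ and a
combination of smaller basis vectors outside $L$. Conversely, choose vectors $f_j$ of this form
arbitrarily. Then $\epsilon^{c_j}f_j=0$, and the leading terms of the $\epsilon^if_j$
($0\le i<c_j$) run through $L$ once each. Their span is therefore a submodule in the given class,
isomorphic to $\bigoplus_j\Oc/\epsilon^{c_j}$.

It remains to count the free coefficients. For $j<j'$, the vector $v_{j',k}$ may occur in $f_j$ when
$c_{j'}<k\le\min(\ell_{j'},c_j-1)$, and $v_{j,k}$ may occur in $f_{j'}$ when
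$c_j<k\le\min(\ell_j,c_{j'})$. No $v_{j,k}$ has a free coefficient in $f_j$. This gives
\eqref{eq:H}.
\end{proof}

\section{Particle systems and bound states}

\subsection{Particle systems}
A \emph{system} is a set $P$, whose elements are called particles, together with
\begin{enumerate}
\item a weight $\wt:P\to\Gamma\setminus\{0\}$ with finite fibers,
\item a statistic $h:P\to\Z_{\ge0}$,
\item a symmetric function $N:P\times P\to\Z_{\ge0}$, the \emph{attraction}, such that $N(u,u)$ is
even for all $u$.
\end{enumerate}
The size of a particle is the size of its weight. Let $m=\{u_1,\ldots,u_n\}$ be a finite multiset
of particles, in which $u$ occurs $m_u$ times. We set
\begin{equation} \label{eq:E}
E(m)=\sum_jh(u_j)+\sum_{j<k}N(u_j,u_k),\qquad
T_P(m)=\frac{q^{E(m)}}{\prod_u(t)_{m_u}}\,x^{\sum_j\wt(u_j)},
\end{equation}
and $Z(P)=\sum_mT_P(m)$.

The strings at the core vertices form a system $P_{\mathrm{core}}$. Its particles are the pairs
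$(a,\ell)$ with $a\in\Ic$ and $\ell\ge1$, and
\begin{equation} \label{eq:core}
\begin{gathered}
\wt(a,\ell)=\gamma_{a,\ell},\qquad h(a,\ell)=(g_a-1)\ell,\\
N((a,\ell),(b,\ell'))=-C_{ab}\min(\ell,\ell').
\end{gathered}
\end{equation}
These numbers are nonnegative because $g_a\ge1$. A multiset $m$ in $P_{\mathrm{core}}$ is the same
as a configuration $\nu$ supported on $\Ic$, and $E(m)=-c(\nu)$.

\subsection{The formula}
In the next section we carry out two procedures,
\[
P_{\mathrm{core}}\ \xrightarrow{\ \text{dressing}\ }\ P(Q)\
\xrightarrow{\ \text{binding}\ }\ \BS(Q).
\]
The first decorates the core strings. The second joins decorated strings into rooted trees. The
elements of $\BS(Q)$ are called \emph{bound states}. Each has a weight $\wt$ and a statistic $h$,
and there are finitely many of each weight. Our main result is the following.

\begin{theorem} \label{thm:main}
Let $Q$ be as in \S\ref{subsec:quiver}. If $\dim\gamma$ does not vanish on $\Ic$, then
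\begin{equation} \label{eq:main refined}
A_\gamma(q)=\sum_{u\in\BS(Q),\ \wt(u)=\gamma}q^{h(u)+1}.
\end{equation}
Consequently, for every dimension vector $\alpha$ that does not vanish on $\Ic$,
\begin{equation} \label{eq:main}
A_\alpha(q)=\sum_{u\in\BS(Q),\ \dim\wt(u)=\alpha}q^{h(u)+1}.
\end{equation}
\end{theorem}

The construction also lets us compare different quivers coefficient by coefficient.

\begin{cor} \label{cor:mono}
Let $\gamma$ be as in Theorem \ref{thm:main}. If $Q'$ is obtained from $Q$ by adding an arrow
between two different core vertices, then $A^{Q'}_\gamma-A^Q_\gamma\in\Z_{\ge0}[q]$. If $Q'$ is
obtained by adding a loop at a core vertex $a$, and $n_a$ is the entry of $\dim\gamma$ at $a$, then
$A^{Q'}_\gamma-q^{n_a}A^Q_\gamma\in\Z_{\ge0}[q]$.
\end{cor}

\section{The algorithm}

\subsection{Dressing} \label{subsec:dress}
Fix a total order on $P_{\mathrm{core}}$. We go through the legs one after another, and through each
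leg in the order $r_1,\ldots,r_s$. At each leg vertex $r$ the current totally ordered system $P$ is
replaced by a totally ordered system $P'$, as follows.

Every particle $u\in P$ descends from a core string $(a,\ell)$. We attach to $u$ a list of lengths
$(\ell_1,\ldots,\ell_p)$, where $p=e_{a,r_1}$ and $r_1$ is the first vertex of the leg containing
$r$. If $r=r_1$, the list is $(\ell,\ldots,\ell)$. Otherwise it is the list $\bc$ that $u$ received
at the preceding vertex of the leg. The particles of $P'$ are the pairs
\[
(u,\bc),\qquad \bc=(c_1,\ldots,c_p),\quad 0\le c_i\le\ell_i,
\]
ordered lexicographically.

We say that $(u,\bc)$ carries $p$ \emph{marked strings} $\sigma_i=((u,i),\ell_i,c_i)$. The entry
$(u,i)$ is the \emph{position} of $\sigma_i$, and positions are also ordered lexicographically. For
marked strings $\sigma=(\pi,\ell,c)$ and $\sigma'=(\pi',\ell',c')$ put
\[
d(\sigma,\sigma')=d(\sigma',\sigma)=
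\begin{cases}
H(\ell,c\,;\ell',c')&\text{if }\pi<\pi',\\
|c-c'|&\text{if }\pi=\pi'.
\end{cases}
\]
For lists of equal length put $\iota(\bc,\bc')=\sharp\{i\mid c_i>c'_i\}$. The data of $P'$ are
\begin{align}
\wt(u,\bc)&=\wt(u)+(c_1+\cdots+c_p)\gamma_r, \nonumber\\
h(u,\bc)&=h(u)+\sum_{i<i'}d(\sigma_i,\sigma_{i'}), \label{eq:dress h}
\end{align}
and, for $(u,\bc)\le(u',\bc')$ with marked strings $\sigma_i$ and $\sigma'_{i'}$,
\begin{equation} \label{eq:dress N}
N((u,\bc),(u',\bc'))=N(u,u')+\sum_{i,i'}d(\sigma_i,\sigma'_{i'})-
\begin{cases}
\iota(\bc,\bc')&\text{if }u=u',\\
0&\text{if }u\ne u'.
\end{cases}
\end{equation}
The system reached after the last leg vertex is $P(Q)$.

\begin{example} \label{ex:comet}
Let $Q$ be comet-shaped of genus $g$, and order the core strings by length. A particle of $P(Q)$
consists of a length $\ell\ge1$ and, for each leg, a sequence
\[
\ell=c_0\ge c_1\ge\cdots\ge c_s\ge0,
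\]
where $s$ is the number of vertices of the leg. Such a sequence encodes an element of the KR crystal
$B^{1,\ell}$ of type $A_s^{(1)}$. We have $h=(g-1)\ell$. For $u\le u'$ in the lexicographic order,
\[
N(u,u')=2(g-1)\min(\ell,\ell')+\sum_{\text{legs}}\ \sum_{k=1}^{s}H(c_{k-1},c_k\,;c'_{k-1},c'_k).
\]
\end{example}

\subsection{Binding} \label{subsec:bind}
There are two rules. In both, the right-hand sides refer to the values before the rule is applied,
and all data that are not mentioned stay the same.

\smallskip
\noindent\textbf{Rule 1.} Suppose $u\ne v$ and $N(u,v)\ge1$. Add a new particle $w=[u,v]$ with
\begin{align*}
\wt(w)&=\wt(u)+\wt(v),\\
h(w)&=h(u)+h(v)+N(u,v),\\
N(w,z)&=N(u,z)+N(v,z)\quad\text{for every old particle $z$, including $u$ and $v$},\\
N(w,w)&=N(u,u)+N(v,v)+2N(u,v).
\end{align*}
Then lower $N(u,v)$ by $1$.

\smallskip
\noindent\textbf{Rule 2.} Suppose $N(u,u)\ge2$. Add new particles $u^2,u^3,\ldots$ and write
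$u^1=u$. For $k,l\ge1$ set
\begin{align*}
\wt(u^k)&=k\,\wt(u),\\
h(u^k)&=k\,h(u)+\tbinom k2N(u,u),\\
N(u^k,z)&=k\,N(u,z)\quad\text{for every old particle $z\ne u$},\\
N(u^k,u^l)&=kl\,N(u,u)-2\min(k,l).
\end{align*}
In particular $N(u,u)$ is lowered by $2$.

\smallskip
Particles created by different applications of a rule are regarded as different.

Start from $P(Q)$ and perform the stages $n=2,3,\ldots$ in turn. At stage $n$, go through the
unordered pairs $u,v$, possibly equal, whose sizes add up to $n$. For each pair apply Rule 1 or
Rule 2 repeatedly until $N(u,v)=0$. The pairs may be taken in any order, and Theorem \ref{thm:main}
holds for every choice. The set $\BS(Q)$ consists of the particles of $P(Q)$ and all the particles
that are ever created. No particle is removed, and its weight and statistic never change.

\begin{example}
Let $Q$ be comet-shaped of genus $1$ with one leg of one vertex. Take the divisible dimension vector
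$\alpha=(4,2)$, where $4$ is the dimension at the core. In the notation of Example \ref{ex:comet},
write $a_\ell,b_\ell,f_\ell$ for the particles of length $\ell$ with $c_1=0,1,2$. They all have
$h=0$. The attractions among them that matter for $\alpha$ vanish, except for
\[
N(a_1,b_1)=N(a_1,b_2)=N(a_1,f_2)=N(a_1,f_3)=1,\qquad N(a_2,f_2)=2.
\]
Before stage $6$ the following relevant particles are created.
\begin{center}
\begin{tabular}{|c|c|c|l|} \hline
particle&dimension&$h$&attractions used later\\ \hline
$w_1=[a_1,b_1]$&$(2,1)$&1&$1$ with $a_1$, $b_1$, $b_2$, and $2$ with itself\\
$w_2=[a_1,b_2]$&$(3,1)$&1&$0$ with $b_1$\\
$w_3=[a_1,w_1]$&$(3,1)$&2&$1$ with $b_1$\\
$w_4=[b_1,w_1]$&$(3,2)$&2&$0$ with $a_1$\\
$w_5=[a_1,f_2]$&$(3,2)$&1&$1$ with $a_1$\\ \hline
\end{tabular}
\end{center}
After stage $6$ there are eight bound states of dimension $\alpha$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|} \hline
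&$f_4$&$[a_1,f_3]$&$[a_2,f_2]$&$[a_2,f_2]$&$[a_1,w_5]$&$[b_2,w_1]$&$[b_1,w_3]$&$w_1^2$\\ \hline
$h$&0&1&2&1&2&2&3&4\\ \hline
\end{tabular}
\end{center}
Therefore $A_\alpha(q)=q^5+q^4+3q^3+2q^2+q$.
\end{example}

\section{Proof of Theorem \ref{thm:main}}

Let $m$ be a multiset in $P_{\mathrm{core}}$, that is, a configuration $(\nu^{(a)})_{a\in\Ic}$. For
a leg $R=(r_1,\ldots,r_s)$ put
\[
W_R(m)=\bigoplus_{a\in\Ic}V_{\nu^{(a)}}^{\oplus e_{a,r_1}},\qquad
F_R(W)=\sum_{W\supset U_1\supset\cdots\supset U_s}\ \prod_{k=1}^sx_{r_k}^{\dim U_k}.
\]
Here $x_r=x^{\gamma_r}$, the sum is over chains of $\Oc$-submodules, and dimensions of modules are
taken over $\F_q$. Let $M_{\mathrm{leg}}$ be the part of \eqref{eq:M} that comes from configurations
supported on $\Il$. We shall verify four statements.
\begin{enumerate}
\item[(I)] For every prime power $q$ one has
\begin{equation} \label{eq:I}
M=M_{\mathrm{leg}}\sum_mT_{P_{\mathrm{core}}}(m)\prod_RF_R(W_R(m)).
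\end{equation}
\item[(II)] $P(Q)$ is a system, and the sum over $m$ in \eqref{eq:I} equals $Z(P(Q))$.
\item[(III)] Rules 1 and 2 take a system to a system and preserve $Z$.
\item[(IV)] Each stage ends after finitely many steps. After stage $n$ one has $N(u,v)=0$ whenever
the sizes of $u$ and $v$ add up to at most $n$, and no particle of size at most $n$ is created
later.
\end{enumerate}

These imply the theorem. Parts (I) and (II) give $M=M_{\mathrm{leg}}Z(P(Q))$ for all prime powers
$q$, hence over $\mathbb{Q}(q)$. Let $P_n$ be the system after stage $n$. By (III) we have
$Z(P(Q))=Z(P_n)$. By (IV) the attraction does not contribute to $E(m)$ for a multiset $m$ in $P_n$
of total size at most $n$. So \eqref{eq:Euler} gives, modulo terms of size greater than $n$,
\[
Z(P(Q))\equiv\prod_{u\in P_n}\sum_{k\ge0}\frac{(q^{h(u)}x^{\wt(u)})^k}{(t)_k}
\equiv\Exp\Bigl(\frac1{q-1}\sum_{u\in\BS(Q)}q^{h(u)+1}x^{\wt(u)}\Bigr).
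\]
As $n$ is arbitrary, the two outer expressions are equal. The factor $M_{\mathrm{leg}}$ involves
only the variables $x_r$. Comparison with \eqref{eq:refined} yields \eqref{eq:main refined}, and
\eqref{eq:Hua} then yields \eqref{eq:main}.

\begin{proof}[Proof of (I)]
Fix the core configuration $m$. The remaining sum in \eqref{eq:M} is a product over the legs, so we
consider one leg $R$ and write $W=W_R(m)$. Consider diagrams $X=(X_s\to\cdots\to X_1)$ of finite
$\Oc$-modules, and put $x^X=\prod_kx_{r_k}^{\dim X_k}$. By \eqref{eq:hom} and the
orbit-stabilizer formula, the factor belonging to $R$ is
\[
S(W)=\sum_X\frac{|\Hom(X_1,W)|}{|\Aut(X)|}\,x^X ,
\]
the sum being over isomorphism classes. We must show that $S(W)=S(0)F_R(W)$.

A map $X_1\to W$ determines a chain $W\supset U_1\supset\cdots\supset U_s$, where $U_k$ is the image
of $X_k$. Regard the chain as a diagram $U$. The maps that give rise to $U$ are the surjections of
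diagrams $X\to U$. Now fix a diagram $K$. The isomorphism classes of surjections onto $U$ with
kernel isomorphic to $K$ are the orbits of $\Aut(K)$ on $\Ext^1(U,K)$. The automorphism group of such
a surjection is an extension of the stabilizer by $\Hom(U,K)$. Hence
\begin{equation} \label{pr1:eq1}
S(W)=\sum_Ux^U\sum_K\frac{|\Ext^1(U,K)|}{|\Hom(U,K)|\,|\Aut(K)|}\,x^K .
\end{equation}
It remains to prove that $|\Ext^1(U,K)|=|\Hom(U,K)|$.

We compute in the category of all diagrams of $\Oc$-modules. For a module $L$ let $D_k(L)$ be the
diagram which has $L$ in the places $1,\ldots,k$, with identity maps, and $0$ elsewhere. The functor
$D_k$ is exact and $\Hom(D_k(L),K)=\Hom(L,K_k)$. Thus $D_k(\Oc^n)$ is projective. If $L$ is finite,
there is a resolution $0\to\Oc^n\to\Oc^n\to L\to0$. It follows that $\Ext^2(D_k(L),K)=0$ and that
there is an exact sequence
\[
0\to\Hom(D_k(L),K)\to K_k^n\to K_k^n\to\Ext^1(D_k(L),K)\to0 .
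\]
Since $K_k$ is finite, the two outer groups have the same order.

Set $U_{s+1}=0$, and let $U^{(k)}\subset U$ be the subdiagram with $U_{\max(j,k)}$ in place $j$. Then
$U=U^{(1)}\supset\cdots\supset U^{(s+1)}=0$ and $U^{(k)}/U^{(k+1)}\cong D_k(U_k/U_{k+1})$. By the
long exact sequences, the vanishing of $\Ext^2$ and the equality $|\Ext^1|=|\Hom|$ pass from these
quotients to $U$. So \eqref{pr1:eq1} reads $S(W)=F_R(W)S(0)$.
\end{proof}

For (II) we need a lemma on words. Let $\inv(w)$ be the number of pairs $j<j'$ with $w_j>w_{j'}$.
The \emph{content} of a word is the multiset of its letters. By MacMahon's formula, the sum of
$t^{\inv(w)}$ over the words of length $n$ having $n_c$ letters $c$ is $(t)_n/\prod_c(t)_{n_c}$.

\begin{lemma} \label{lem:words}
Fix multisets $\kappa_1,\ldots,\kappa_p$ of $n$ integers each. Then
\begin{equation} \label{eq:words}
\prod_{i=1}^p\ \sum_{w\text{ of content }\kappa_i}t^{\inv(w)}
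=\sum_{(n_{\bc})}t^{\sum_{\bc<\bc'}\iota(\bc,\bc')n_{\bc}n_{\bc'}}\,
\frac{(t)_n}{\prod_{\bc}(t)_{n_{\bc}}}.
\end{equation}
On the right, the order on $\Z^p$ is lexicographic. The sum is over the multisets of $n$ lists
$\bc\in\Z^p$, with multiplicities $n_{\bc}$, whose $i$-th entries form $\kappa_i$ for every $i$.
\end{lemma}

\begin{proof}
We use induction on $p$, the case $p=0$ being trivial. Take a term $(n_{\bb})$, $\bb\in\Z^{p-1}$,
of the formula for $p-1$. Cut a word $w$ of content $\kappa_p$ into consecutive blocks of lengths
$n_{\bb}$, in increasing order of $\bb$. Let $n_{\bb,c}$ be the number of letters $c$ in the block
$\bb$, and sum over the words with given $n_{\bb,c}$. The inversions inside the blocks contribute
$\prod_{\bb}\bigl((t)_{n_{\bb}}/\prod_c(t)_{n_{\bb,c}}\bigr)$. The number of inversions between
different blocks is $\sum_{\bb<\bb',\,c>c'}n_{\bb,c}n_{\bb',c'}$. For $\bb<\bb'$ we have
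$\iota((\bb,c),(\bb',c'))=\iota(\bb,\bb')+\chi(c>c')$, and for $c<c'$ we have
$\iota((\bb,c),(\bb,c'))=0$. This gives the formula for $p$.
\end{proof}

\begin{proof}[Proof of (II)]
Consider one step $P\to P'$ of the dressing, at the leg vertex $r$. We first check that $P'$ is a
system. The conditions on $\wt$ and $h$ are clear. If $u=u'$, the terms with $i=i'$ in
\eqref{eq:dress N} add up to $\sum_i|c_i-c'_i|$, which is at least $\iota(\bc,\bc')$. Hence $N\ge0$.
The attraction of $(u,\bc)$ with itself is $N(u,u)+2\sum_{i<i'}d(\sigma_i,\sigma_{i'})$, which is
even.

For a multiset $m$ in $P$, let $W(m)$ be the direct sum of the $\Oc/\epsilon^{\ell_i}$ over the lists
of all members of $m$. For a multiset $m'$ in $P'$, let $U(m')$ be the direct sum of the
$\Oc/\epsilon^{c_i}$ over all its marked strings. Write $m'\mapsto m$ if $m$ is obtained by
forgetting the lists $\bc$. We claim that for every function $f$ on isomorphism classes of modules,
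\begin{equation} \label{pr2:eq1}
T_P(m)\sum_{U\subset W(m)}x_r^{\dim U}f(U)=\sum_{m'\mapsto m}T_{P'}(m')f(U(m')).
\end{equation}

Arrange the summands of $W(m)$ by increasing position. The position $(u,i)$ then occupies a block of
$m_u$ consecutive summands of equal length. Apply Lemma \ref{lem:sub}. A class of submodules is
given by one word $w_{u,i}$ of length $m_u$ for each position, and its letters turn the summands
into marked strings. Let $\Delta$ be the sum of $d$ over all unordered pairs of different summands.
By \eqref{eq:H equal} the class has
\[
q^{\Delta}\prod_{u,i}t^{\inv(w_{u,i})}
\]
members. Both $\Delta$ and the isomorphism type of the members depend only on the contents of the
words.

We may therefore fix the contents and apply Lemma \ref{lem:words}, for each $u$, to the words
$w_{u,1},\ldots,w_{u,p}$. The left-hand side of \eqref{pr2:eq1} becomes a sum over $m'\mapsto m$, in
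which $m'_{(u,\bc)}$ plays the role of $n_{\bc}$. The numerators $(t)_{m_u}$ of \eqref{eq:words}
cancel the denominator of $T_P(m)$, and the denominator of $T_{P'}(m')$ remains. The exponent of $q$
in the term of $m'$ is
\[
E(m)+\Delta-\sum_u\sum_{\bc<\bc'}\iota(\bc,\bc')\,m'_{(u,\bc)}m'_{(u,\bc')}.
\]
This equals $E(m')$. Indeed, a pair of marked strings on the same member of $m'$ is counted in
\eqref{eq:dress h}, and a pair on two different members is counted in \eqref{eq:dress N}. The powers
of $x$ agree by the definition of the weight. This proves \eqref{pr2:eq1}.

At the first vertex of a leg $R$, the module $W(m)$ is the module $W_R$ of the underlying core
configuration. Apply \eqref{pr2:eq1} with $U=U_1$, and let $f(U_1)$ be the sum over
$U_2\supset\cdots\supset U_s$ in the definition of $F_R$. At the next vertex the module $W(m')$ is
$U(m')$, so we can continue along the leg. The factors of the other legs depend only on the core
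configuration and are not affected. After the last leg the sum has become $Z(P(Q))$.
\end{proof}

\begin{proof}[Proof of (III)]
Rule 1 visibly preserves the axioms of a system. In Rule 2 we have
$kl\,N(u,u)\ge2kl\ge2\min(k,l)$, the difference is even, and the new particles have different
sizes. So Rule 2 preserves the axioms too.

The invariance of $Z$ rests on two classical identities:
\begin{align}
\frac1{(t)_a(t)_b}&=\sum_{k=0}^{\min(a,b)}\frac{t^{(a-k)(b-k)}}{(t)_{a-k}(t)_{b-k}(t)_k},
\label{pr3:eq1}\\
\frac1{(t)_n}&=\sum_{|\la|=n}\frac{t^{\langle\la,\la\rangle-n}}{\prod_\ell(t)_{m_\ell}},
\label{pr3:eq2}
\end{align}
where $m_\ell$ is the multiplicity of $\ell$ in $\la$. To see them, write
$G_n=|GL_n(\F_q)|=q^{n^2}(t)_n$. The number of $a\times b$ matrices of rank $k$ is
\[
\frac{G_aG_b}{G_kG_{a-k}G_{b-k}\,q^{k(a+b-2k)}}.
\]
These numbers add up to $q^{ab}$, which is \eqref{pr3:eq1}. The number of nilpotent $n\times n$
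matrices is $q^{n^2-n}$ \cite{FH}, and $G_n/|\Aut(V_\la)|$ of them have Jordan type $\la$. With
\eqref{eq:hom} this is \eqref{pr3:eq2}.

Let $P'$ be obtained from $P$ by Rule 1. Given a multiset $m'$ in $P'$, replace each copy of $w$ by
$u$ and $v$, and call the result $m$. The definitions show that
\[
E(m')=E(m)-m'_um'_v .
\]
Thus \eqref{pr3:eq1} with $a=m_u$, $b=m_v$ and $k=m'_w$ says that the $T_{P'}(m')$ with given $m$ add
up to $T_P(m)$.

For Rule 2, replace each copy of $u^k$ by $k$ copies of $u$. The multisets $m'$ that lead to a given
$m$ correspond to the partitions $\la$ of $m_u$, and
\[
E(m')=E(m)-2\sum_{j<j'}\min(\la_j,\la_{j'})=E(m)-\langle\la,\la\rangle+m_u .
\]
By \eqref{pr3:eq2} the $T_{P'}(m')$ again add up to $T_P(m)$.
\end{proof}

\begin{proof}[Proof of (IV)]
A particle created at stage $n$ has size at least $n$. It therefore belongs to no pair of total size
at most $n$. So the pairs treated at stage $n$ form a finite set that is fixed when the stage begins.
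Each step lowers the attraction of the pair being treated and changes no other attraction between
existing particles. All the assertions follow by induction on $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mono}]
The amounts added to $h$ and $N$ by the dressing do not depend on the arrows inside the core. So
$P(Q)$ and $P(Q')$ have the same particles and weights, and by \eqref{eq:core} their attractions
satisfy $N'\ge N$. In the first case the statistics agree. In the second case they differ by the
entry of $\dim\wt$ at $a$, a quantity that is additive under both rules.

Let $n$ be the size of $\gamma$. Apply the rules to $P(Q')$ until the attraction between any two of
its original particles of size at most $n$ has been lowered from $N'$ to $N$. This takes finitely
many steps, and by (III) it preserves $Z$. Now run the stages. The proof of Theorem \ref{thm:main}
shows that the resulting particles of weight $\gamma$ compute $A^{Q'}_\gamma$. Among them, take those
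built from the original particles without using any particle from the preliminary steps. They arise
exactly as in a run of the algorithm for $Q$. Hence they contribute $A^Q_\gamma$ in the first case
and $q^{n_a}A^Q_\gamma$ in the second. The other particles contribute an element of $\Z_{\ge0}[q]$.
\end{proof}

\end{document}
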